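# The Conrey–Iwaniec class number bound by the pigeonhole principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conrey and Iwaniec proved that many small gaps between zeros of a class group $L$-function, or of $\zeta(s)$, force $L(1,\chi)$ to exceed a negative power of $\log q$. Since OpenAI's recent exclusion of Landau–Siegel zeros, the shortest route to their theorem has been to prove its conclusion unconditionally. That route has relied on a nonvanishing lemma for polynomials in several variables. We show that this lemma can be dropped, together with the interpolation determinant. The result is a short elementary proof that $L(1,\chi)>10^{-4}/\log q$, which contains the Conrey–Iwaniec theorem with its exact constants.

## 1. Introduction

As in [CI], let $-q$ be a fundamental discriminant with $q>4$, so that $q\ge7$. Let $\chi=\left(\frac{-q}{\cdot}\right)$. The class number of $\mathbb Q(\sqrt{-q})$ is $\pi^{-1}\sqrt q\,L(1,\chi)$. The letter $p$ always denotes a prime.

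In the next statement, $\gamma$ runs over the ordinates of zeros on the critical line. The ordinate of the nearest other zero on that line is $\gamma'$, with $\gamma'=\gamma$ for a multiple zero.

**Theorem A** (Conrey–Iwaniec [CI, Theorems 1.1 and 1.2]).

(i) *Let $\psi$ be a class group character of $\mathbb Q(\sqrt{-q})$. Let $A\ge0$, $0<\alpha\le1$ and $\log T\ge(\log q)^{A+6}$. Suppose that the zeros of $L(s,\psi)$ satisfy*
$$\#\Big\{2\le\gamma\le T:\ |\gamma-\gamma'|\le\frac{\pi(1-\alpha)}{\log\gamma}\Big\}\ \ge\ \frac{cT\log T}{\alpha(\log q)^A},$$
*where $c$ is a large absolute constant. Then*
$$L(1,\chi)\ge(\log T)^{-2}(\log q)^{-2A-6}.$$

(ii) *Suppose that for all $T\ge2001$ the zeros of $\zeta(s)$ satisfy*
$$\#\Big\{0<\gamma\le T:\ |\gamma-\gamma'|\le\frac{\pi}{\log\gamma}\Big(1-\frac1{\sqrt{\log\gamma}}\Big)\Big\}\ \gg\ T(\log T)^{4/5}.$$
*Then $L(1,\chi)\gg(\log q)^{-90}$, with an effectively computable constant.*

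We prove the following stronger statement, which needs no hypothesis on zeros.

**Theorem B.** *For every fundamental discriminant $-q<-4$,*
$$L(1,\chi)>\frac1{10^4\log q}.$$

### Previous proofs

The original proof of Theorem A takes about fifty pages. It uses summation formulas for automorphic forms, Kloosterman's circle method with Weil's bound, and mean values of long Dirichlet polynomials.

In October 2026 OpenAI [O] proved that Landau–Siegel zeros do not exist; see also Banks [B]. By a classical theorem of Hecke this gives $L(1,\chi)\gg1/\log q$, which supersedes Theorem A. The argument has since been simplified several times. There are three main versions.

1. The proof in [O] combines an interpolation lemma in three variables with a determinant.
2. Kerr [K] replaces the determinant by a pigeonhole construction of a polynomial that vanishes at many points. He then quotes Masser's zero estimate to obtain a contradiction.
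3. Work of Green [Gre], van Dijk [vD], Barreto, Pollack and others led to the versions of Guo [Guo] and Granville [Gra]. These use polynomials in two variables together with their derivatives of high order. Nonvanishing is proved by a Stepanov-type multiplicity argument modulo an auxiliary inert prime. A determinant, or a counting lemma in [Guo], finishes the proof.

My description of [O], [Gre] and [vD] follows the accounts in [K], [Guo] and [Gra]. The third version is the simplest earlier proof I know. It also gives good constants: Granville obtains $L(1,\chi)\ge(\frac15-o(1))/\log q$ by elementary means [Gra, Corollary 3].

### What is new

The order of magnitude in Theorem B is therefore known, and the contribution here is the proof. Each version above must show that no nonzero polynomial of a given shape, in several variables, satisfies a given set of vanishing conditions. **Our proof has no such step.** It also needs no interpolation determinant, no derivatives and no auxiliary prime.

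We use the pigeonhole principle to put integer coefficients on a set of points so that many power sums vanish. We then examine a single nonzero power sum, the first one in a suitable order. Such a sum exists because the points are distinct.

The key is the choice of order, given in (6) below. It makes that sum highly divisible by every inert prime in a window $(x/m^8,x]$, where $m$ is a parameter. We have little control over $x$, and little is needed: the sum of $(\log p)/p$ over the window is $8\log m+O(1)$ wherever the window lies. The size of the power sum allows the inert primes only about $7\log m$ of this total. Hence many primes split.

The other ingredients are borrowed. The ring $\mathbb Z[\sqrt2,\sqrt{-q}]$, the use of three of the four conjugates, and the divisibility coming from $(X^p-Y)^{\lfloor i/p\rfloor}$ are from [O] and [K]. Step 1 below is the Thue–Siegel pigeonhole argument. Examining a first nonvanishing coefficient is a classical device of transcendence theory. The passage from split primes to $L(1,\chi)$ is standard and appears in similar form in [Gra].

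Beyond elementary algebra and partial summation, we quote only the estimates of Chebyshev and Mertens (see, for example, [RS]):
$$\sum_{p\le y}\log p\le y\log4,\qquad\Big|\sum_{p\le y}\frac{\log p}p-\log y\Big|\le2\qquad(y\ge3).\tag{1}$$

## 2. Many primes split

**Proposition.** *For every integer $m\ge10^9q$,*
$$\sum_{\substack{m<p\le m^{28}\\ \chi(p)=1}}\frac{\log p}{p}\ \ge\ \frac12\log m .$$

**Proof.** Note that $m>1000\log^2m$, since $m\ge10^9$.

Put $\omega=\sqrt{-q}$ and $R=\mathbb Z[\sqrt2,\omega]\subset\mathbb C$. Each $\theta\in R$ has unique integer *coordinates* $a_0,\dots,a_3$, and we write
$$\begin{aligned}
\theta&=a_0+a_1\sqrt2+a_2\omega+a_3\sqrt2\,\omega,\\
\theta'&=a_0+a_1\sqrt2-a_2\omega-a_3\sqrt2\,\omega,\\
\theta''&=a_0-a_1\sqrt2-a_2\omega+a_3\sqrt2\,\omega,\\
\|\theta\|&=|a_0|+|a_1|\sqrt2+|a_2|\sqrt q+|a_3|\sqrt{2q}.
\end{aligned}$$
The norm $\|\cdot\|$ bounds every coordinate. It is submultiplicative, because each basis element is weighted by its absolute value, and a product of two basis elements is an integer multiple of a basis element.

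Let $p$ be an odd prime with $\chi(p)=-1$. Euler's criterion gives $\omega^p\equiv-\omega$ and $(\sqrt2)^p\equiv\pm\sqrt2$ modulo $pR$. The $p$th power map is additive modulo $p$ and fixes the integers. So, modulo $pR$,
$$\text{either }\ \theta^p\equiv\theta'\ \text{ for all }\theta\in R,\qquad\text{or }\ \theta^p\equiv\theta''\ \text{ for all }\theta\in R.\tag{2}$$

Let $\Theta$ be the set of the $m^{28}$ elements of $R$ whose coordinates all lie in $\{1,\dots,m^7\}$. Put
$$D=m^9,\qquad B=4\sqrt q\,m^7\le m^8 .$$
For $\theta\in\Theta$ we have $\|\theta\|=\|\theta'\|=\|\theta''\|\le(1+\sqrt2)(1+\sqrt q)\,m^7\le B$.

Given integers $c_\theta$ with $|c_\theta|\le2^D$, define the power sums
$$S(i,j,k)=\sum_{\theta\in\Theta}c_\theta\,\theta^{\,i}(\theta')^j(\theta'')^k\in R\qquad(i,j,k\ge0).$$
They satisfy
$$\|S(i,j,k)\|\le m^{28}\,2^D B^{\,i+j+k}.\tag{3}$$

**Step 1. Make many power sums vanish.** There are $2^{m^{37}}$ vectors $(c_\theta)$ with entries in $\{1,\dots,2^D\}$.

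The sums $S(i,j,k)$ with $i,j,k<D$ have $4D^3$ coordinates in all. By (3), each coordinate has absolute value at most $m^{28}2^Dm^{24D}\le m^{25D}$, so it takes at most $m^{26D}$ values. The number of possibilities for this list of sums is therefore at most
$$m^{104D^4}=(m^{104})^{m^{36}}<2^{m^{37}}.\tag{4}$$

Hence two different vectors give the same list. From now on let $(c_\theta)$ be their difference. Then the $c_\theta$ are not all zero, $|c_\theta|\le2^D$, and
$$S(i,j,k)=0\qquad\text{whenever }i,j,k<D.\tag{5}$$

**Step 2. Take the first sum that does not vanish.** Give each triple the weight
$$w(i,j,k)=(i+1)\exp\Big(\frac{j+k}{m^8}\Big).\tag{6}$$
The elements of $\Theta$ are distinct complex numbers, so their Vandermonde matrix is invertible. Thus $S(i,0,0)\ne0$ for some $i<m^{28}$, and this triple has weight at most $m^{28}$.

Only finitely many triples have weight at most $m^{28}$. So we may **fix a triple $(i,j,k)$ of least weight with $S(i,j,k)\neq0$.** Write $S=S(i,j,k)$ and $x=i+1$.

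Since $w(i,j,k)\le m^{28}$, we have $x\le m^{28}$ and
$$j+k\le28m^8\log m<D.$$
Now (5) forces $i\ge D$. Therefore
$$m^9<x\le m^{28}.\tag{7}$$
Moreover,
$$\log\big(m^{28}B^{j+k}\big)\le28\log m+224\,m^8\log^2m\le D\log2 .$$
So (3) gives
$$\|S\|\le4^DB^{\,i}\le(4B)^x.\tag{8}$$

**Step 3. This sum is highly divisible.** Let $\mathcal P$ be the set of primes $p$ with $x/m^8<p\le x$ and $\chi(p)=-1$. By (7) these primes exceed $m$, so they are odd. Take $p\in\mathcal P$ and put $\ell=\lfloor i/p\rfloor$. We claim that $S\in p^\ell R$.

Suppose that the first case of (2) holds. By the binomial theorem,
$$\sum_{\theta\in\Theta}c_\theta\,\theta^{\,i-\ell p}(\theta^p-\theta')^\ell(\theta')^j(\theta'')^k=\sum_{\nu=0}^{\ell}(-1)^\nu\binom\ell\nu S(i-\nu p,\,j+\nu,\,k).$$
The left side lies in $p^\ell R$. On the right, for $1\le\nu\le\ell$,
$$\frac{w(i-\nu p,\,j+\nu,\,k)}{w(i,j,k)}=\Big(1-\frac{\nu p}{x}\Big)\exp\Big(\frac{\nu}{m^8}\Big)\le\exp\Big(\frac{\nu}{m^8}-\frac{\nu p}x\Big)<1 .$$
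By minimality, every term with $\nu\ge1$ vanishes. The right side is therefore $S$, and the claim follows. In the second case of (2), use $(\theta^p-\theta'')^\ell$ instead. This raises $k$ in place of $j$, and the weights are the same.

**Step 4. Compare divisibility with size.** Some coordinate of $S$ is a nonzero integer. By Step 3 it is divisible by $\prod_{p\in\mathcal P}p^{\lfloor i/p\rfloor}$. By (8) its absolute value is at most $(4B)^x$. Since $\lfloor i/p\rfloor\ge(i+1)/p-1=x/p-1$, we obtain
$$\sum_{p\in\mathcal P}\Big(\frac xp-1\Big)\log p\le x\log(4B).$$
Divide by $x$ and use Chebyshev's estimate in (1):
$$\sum_{p\in\mathcal P}\frac{\log p}p\le\log(16B)\le7\log m+\frac12\log q+5 .$$
On the other hand, Mertens' estimate in (1) gives
$$\sum_{x/m^8<p\le x}\frac{\log p}p\ge8\log m-4 .$$
By (7), every prime in this last sum lies in $(m,m^{28}]$. In particular it does not divide $q$, so it either belongs to $\mathcal P$ or has $\chi(p)=1$. Subtracting,
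$$\sum_{\substack{m<p\le m^{28}\\ \chi(p)=1}}\frac{\log p}{p}\ \ge\ \log m-\frac12\log q-9\ \ge\ \frac12\log m,$$
because $\log(m/q)\ge9\log10>18$. ∎

## 3. Proofs of the theorems

**Proof of Theorem B.** Let $r(n)=\sum_{a\mid n}\chi(a)$. This function is multiplicative, and $r(p^\nu)=1+\chi(p)+\dots+\chi(p)^\nu\ge0$. So $r(n)\ge0$ for all $n$, and $r(p)=2$ when $\chi(p)=1$.

Take $m=q^{12}$. The Proposition applies because $q^{11}\ge7^{11}>10^9$. It gives
$$\sum_{m<n\le m^{28}}\frac{r(n)}n\ \ge\ \frac{2}{28\log m}\sum_{\substack{m<p\le m^{28}\\ \chi(p)=1}}\frac{\log p}p\ \ge\ \frac1{28}.\tag{9}$$

To bound the same sum from above, put, for $y\ge1$,
$$E(y)=\sum_{n\le y}r(n)-yL(1,\chi)=\sum_{a\ge1}\chi(a)\Big(\Big\lfloor\frac ya\Big\rfloor-\frac ya\Big).$$
The terms with $a\le\sqrt{qy}$ contribute at most $\sqrt{qy}$ in absolute value. For $a>\sqrt{qy}$, each of the sequences $\lfloor y/a\rfloor$ and $y/a$ is nonincreasing, tends to $0$, and is at most $\sqrt{y/q}$. Sums of $\chi$ over intervals are bounded by $q$. By partial summation, each sequence therefore contributes at most $\sqrt{qy}$ in absolute value. Hence $|E(y)|\le3\sqrt{qy}$.

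A second partial summation gives
$$\begin{aligned}
\sum_{m<n\le m^{28}}\frac{r(n)}n&=27L(1,\chi)\log m+\frac{E(m^{28})}{m^{28}}-\frac{E(m)}m+\int_m^{m^{28}}\frac{E(y)}{y^2}\,dy\\
&\le27L(1,\chi)\log m+12\sqrt{q/m}.
\end{aligned}$$
Here $12\sqrt{q/m}<10^{-3}$. Comparing with (9), we find $27L(1,\chi)\log m>\frac1{28}-10^{-3}>\frac1{30}$. Thus
$$L(1,\chi)>\frac1{810\log m}=\frac1{9720\log q}.\qquad∎$$

**Proof of Theorem A.** Since $q\ge7$, we have $\log q>1.9$, and $1.9^{17}>10^4$. Theorem B therefore gives
$$L(1,\chi)>(\log q)^{-18}.\tag{10}$$
This proves (ii), with implied constant $1$. In (i), the conditions $A\ge0$ and $\log T\ge(\log q)^{A+6}$ give
$$(\log T)^{-2}(\log q)^{-2A-6}\le(\log q)^{-4A-18}\le(\log q)^{-18}<L(1,\chi).\qquad∎$$

## 4. Remarks

**The other forms of the Conrey–Iwaniec theorem.** Proposition 10.1 of [CI] is the most general form of their result. It has the same conditions on $A$ and $T$, and the same conclusion, as Theorem A(i). The last display therefore proves it too. Their Corollary 1.3 concludes that $L(1,\chi)\gg(\log q)^{-18}$, which is (10).

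Their principal estimate, Proposition 9.2, also follows. Its left side is trivially at most $T$. Its right side contains the term $T(\log T)L(1,\chi)^{1/2}(\log q)^3$, which is $\gg T$ by Theorem B.

**Landau–Siegel zeros.** Section 2 uses the sign of the discriminant only to ensure that $1,\sqrt2,\omega,\sqrt2\,\omega$ are linearly independent over $\mathbb Q$. So the Proposition holds, with the same proof, for every fundamental discriminant $d\ne1,8$, with $\omega=\sqrt d$, $q=|d|$ and $\chi=\left(\frac d\cdot\right)$.

A standard estimate [K, Lemma 1] says that if $\beta\in(0,1)$ is a zero of $L(s,\chi)$, then
$$\sum_{\substack{p\le X\\ \chi(p)=1}}\frac{\log p}p\ll\log q+(1-\beta)(\log X)^2\qquad(X\ge3).$$
Take $X=m^{28}$ and $m=q^C$, with $C$ a sufficiently large absolute integer. The Proposition then gives $1-\beta\gg1/\log q$. So the main theorem of [O] can also be proved without a zero estimate. This remark is not used in the proofs of Theorems A and B.
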